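\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calY}{\mathcal Y}
\newcommand{\Ah}{A^{\mathrm{hor}}}
\newcommand{\Eo}{E^{\mathrm{op}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

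\begin{document}
\title[Real-normalized differentials: which limits occur]{Real-normalized differentials: which limits occur on stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which divisors on a stable curve are limits of zeroes of real-normalized (RN) differentials. Grushevsky, Krichever and Norton proved that every such limit is the divisor of a twisted RN differential. We prove that a twisted RN differential, with its components ordered by levels, occurs as a limit if and only if it satisfies an explicit system of inequalities indexed by cycles of the dual graph. The criterion applies to all stable curves and all orders of poles and zeroes, and so describes the closure of every stratum of RN differentials in the Deligne--Mumford compactification. We also give necessary and sufficient conditions when the residues are held fixed, and when the asymptotics of the plumbing parameters are prescribed.

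The limits are realized by first constructing a closed one-form with exact imaginary part, and then letting this form define the complex structure. This reduces the problem to Kirchhoff's laws on the dual graph, taken at several scales at once.
\end{abstract}

\maketitle

\section*{Introduction}
A meromorphic differential $\Psi$ on a compact Riemann surface is {\em real-normalized (RN)} if its periods are real, that is, if the harmonic function $\Im\int\Psi$ is single-valued. It is determined by its singular parts, which can be chosen freely as long as the residues are imaginary and add up to zero. A pointed curve with such a choice of singular parts, not all zero, is called a {\em jet curve}. When the curve degenerates, $\Psi$ may tend to zero on some irreducible components, and then the limit of $\Psi$ does not tell where the zeroes go.

Grushevsky, Krichever and Norton \cite{GKN} proved that, along a subsequence, the zeroes converge to the divisor of a {\em twisted} RN differential. This is a collection of non-zero RN differentials on the components, with poles of any order allowed at the nodes. Their twisted differential is built recursively from the degenerating sequence, using RN differentials on plumbed subcurves, and their theorem does not say which twisted differentials can be obtained. In this paper we answer that question.

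\subsection*{Limits of zeroes of RN differentials}
The components of the stable curve are sorted into levels by the size of $\Psi$ on them, with the largest size on top. Given a twisted RN differential $\Phi$ with such levels, travel around a cycle of the dual graph according to the following rules. A node where $\Phi$ has a pole of order at least two may be crossed in either direction. A node where $\Phi$ has a simple pole may be crossed only in the direction in which $\Im\int\Phi$ increases. A node where $\Phi$ is regular on both branches may not be crossed. The {\em voltage condition} requires that for each such cycle $\gamma$
$$
 \Im\int_{\text{highest level part of }\gamma}\Phi\ \le\ 0 .
$$
In particular the integral may not diverge to $+\infty$. Our main result is that this is the only obstruction.

\begin{thm}[=Theorem~\ref{thm:zeroes}]
Let $X$ be a stable jet curve. A divisor on $X$ is the limit of zeroes of the RN differentials on some sequence of smooth jet curves converging to $X$ if and only if it is the divisor of a leveled twisted RN differential that satisfies the voltage condition and whose top level has the singular parts prescribed by $X$.
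\end{thm}

The same condition describes the closure in $\overline\calM_{g,n}$ of every stratum of RN differentials with marked zeroes (Corollary~\ref{cor:strata}). It is empty on curves of compact type, but already in genus two it cuts a circle of candidate divisors down to an arc (Example~\ref{ex:arc}). Some of the limits cannot be reached along any real-analytic arc, because they force one plumbing parameter to be exponentially small in terms of another (Example~\ref{ex:exp}).

\subsection*{Prescribed residues and prescribed degenerations}
In the theorem above, as in \cite{GKN}, the singular parts only have to converge. One often wants to keep the residues constant, for instance for differentials of the second kind. Theorem~\ref{thm:fixed} gives the criterion in this case. It adds a {\em current condition}, indexed by the cuts of the dual graph. Both criteria are deduced from a finer statement.

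\begin{thm}[=Theorem~\ref{thm:plumbing}]
Prescribe a twisted RN differential, a sequence of scales for each component, the periods around the nodes and marked points, and the plumbing parameters up to factors $1+o(1)$. These data come from a degenerating sequence of RN differentials if and only if the leading coefficients balance at each node and Kirchhoff's two laws hold, with explicit admissible errors.
\end{thm}

These results identify all points of the compactification by limits of zeroes that is proposed in the introduction of \cite{GKN}. We do not study its local topology, and we do not characterize the limits reached along analytic arcs.

\subsection*{The smoothing construction}
In \cite{GKN} the curve is given and the differential is found by solving a jump problem. We proceed in the opposite order. We write a Laurent polynomial on each neck, and join these to the given differentials on the components by cutoff functions. Kirchhoff's laws are what is needed for the result to be a closed form with exact imaginary part. Its local primitives define a complex structure, in which it is an RN differential. No series or implicit equations have to be solved.

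\subsection*{Related work}
The limits of RN differentials themselves were found in \cite{GK} for differentials of the second kind, and in \cite{GKN} in general. For tropical limits see \cite{Lang,Ich}, for Green functions see \cite{AN}, and for expansions of holomorphic differentials see \cite{HN}. The use of the Kirchhoff problem, the idea of balancing at the nodes, and the count of the zeroes that tend to a node are taken from \cite{GKN}. Proposition~\ref{prop:compact} is the qualitative part of their theorem on zeroes, for which we include a short proof.

Without the condition on periods, the closures of strata were determined by Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{strata,multi}, in terms of level graphs and the global residue condition. We borrow their language of levels. Benirschke \cite{Ben1} described the boundary of algebraic subvarieties of strata given by complex-linear equations on periods. His description of the closure of loci of exact differentials \cite{Ben2}, by the vanishing of top level integrals over cycles, is the closest analog of the voltage condition. His method uses holomorphic one-parameter families, and does not apply to the RN locus, which is only real-analytic. Here the answer involves inequalities, and the global residue condition turns out to be vacuous (Lemma~\ref{lm:path}).

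Defining a complex structure by a perturbed closed form is the classical device behind period coordinates (see \cite{Veech}, and compare \cite{Calabi}). The two facts about graphs that we use are also classical.

\subsection*{Structure of the paper}
Section~\ref{sec:graph} concerns graphs only, and shows when Kirchhoff's laws can be solved at several scales. In section~\ref{sec:notation} we set up twisted RN differentials, and in section~\ref{sec:results} we state the results. Section~\ref{sec:necessary} derives the conditions that every degenerating sequence satisfies, and section~\ref{sec:construction} contains the smoothing construction. In section~\ref{sec:multiscale} we eliminate the plumbing parameters. Section~\ref{sec:zeroes} treats the zeroes and gives examples.

\section{Kirchhoff's laws at several scales}\label{sec:graph}

\begin{notat}
Let $\Gamma$ be a finite connected graph with legs, possibly with loops and multiple edges. Let $V$ be its set of vertices and $E$ its set of oriented edges. We write $v(e)$ for the target of $e$, $-e$ for the reversed edge, and $v(\ell)$ for the vertex of a leg $\ell$. The set of all oriented edges and legs $x$ with $v(x)=v$ is denoted $I_v$.

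A {\em cycle} is a sequence $\gamma=(e_1,\dots,e_r)$, $r\ge1$, such that $v(e_j)=v(-e_{j+1})$, with indices modulo $r$, and the vertices $v(e_j)$ are distinct. This includes loops, and the pairs $(e,-e)$ for all other edges.

Fix a surjection $\lambda:V\to\{0,\dots,L\}$. We call $\lambda(v)$ the {\em level} of $v$. Level $0$ is the top, and a smaller value of $\lambda$ means a higher level. Let $\lambda(\gamma)$ be the minimum of $\lambda$ on the vertices of $\gamma$. The {\em depth} $d(e)$ of an edge is the maximum of $\lambda$ on its endpoints.

A {\em system of scales} consists of positive sequences $t_{0,k},\dots,t_{L,k}$ such that $t_{0,k}=1$ and $t_{j+1,k}/t_{j,k}\to0$ as $k\to\infty$. We usually omit the index $k$, discard finitely many terms when needed, and use $o$ and $O$ with respect to $k\to\infty$. Put $t_v=t_{\lambda(v)}$ and
\begin{equation}\label{eq:T}
 T_e=\max(t_{v(e)},t_{v(-e)}),\qquad \tau_e=\min(t_{v(e)},t_{v(-e)}).
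\end{equation}
\end{notat}

We use two feasibility criteria; see \cite[Chapters 8 and 11]{Sch}.

\begin{fact}\label{fact:graph}
{\rm (i)} Let $A\subset E$ and $l_e\in\RR$. The inequalities $U_{v(e)}-U_{v(-e)}\ge l_e$, $e\in A$, have a solution $U\in\RR^V$ if and only if $\sum_{e\in\gamma}l_e\le0$ for every cycle $\gamma$ with edges in $A$.

{\rm (ii) (Gale, Hoffman)} Let $l_e+l_{-e}\le0$ for all $e\in E$, and let $r_v$ be real numbers with sum zero. There exist $c_e=-c_{-e}\ge l_e$ with $\sum_{v(e)=v}c_e+r_v=0$ for all $v$ if and only if
$$\sum_{e\in\partial S}l_e+\sum_{v\in S}r_v\le0\quad\text{for all }S\subset V.$$
Here $\partial S=\{e: v(e)\in S,\ v(-e)\notin S\}$.
\end{fact}

We begin with potentials. Let a real number $h_e$ be given for each $e\in E$. For sequences of real numbers $U_v$, called {\em potentials}, define the {\em voltage}
\begin{equation}\label{eq:W}
 W_e=\bigl(U_{v(e)}+t_{v(e)}h_e\bigr)-\bigl(U_{v(-e)}+t_{v(-e)}h_{-e}\bigr)=-W_{-e}.
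\end{equation}
For a cycle $\gamma$ put
$$
 P(\gamma)=\sum_{j:\ \lambda(v(e_j))=\lambda(\gamma)}(h_{-e_{j+1}}-h_{e_j}).
$$

\begin{df}\label{df:voltage}
Let $\Ah\subset A\subset E$, where each edge of $\Ah$ has both endpoints on the same level. The pair $(A,\Ah)$ satisfies the {\em voltage condition} if, for every cycle $\gamma$ with edges in $A$, no edge of $\gamma$ of depth $\lambda(\gamma)$ lies in $\Ah$, and $P(\gamma)\le0$.
\end{df}

\begin{lm}\label{lm:potentials}
For any system of scales, the voltage condition holds if and only if there are potentials such that
\begin{equation}\label{eq:potentials}
 W_e\ge -o(T_e)\quad(e\in A),\qquad W_e/T_e\to+\infty\quad (e\in\Ah).
\end{equation}
\end{lm}
\begin{proof}
The potentials cancel around a cycle, so for any choice of them
\begin{equation}\label{eq:cyclesum}
 \sum_{e\in\gamma}W_e=\sum_jt_{v(e_j)}(h_{e_j}-h_{-e_{j+1}})=t_{\lambda(\gamma)}\bigl(-P(\gamma)+o(1)\bigr).
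\end{equation}
Since $T_e\le t_{\lambda(\gamma)}$ on $\gamma$, the inequalities \eqref{eq:potentials} imply the voltage condition.

Conversely, fix $\epsilon>0$. Put $w_e=T_e/\epsilon$ for $e\in\Ah$, and $w_e=-\epsilon T_e$ for the other $e\in A$. By Fact~\ref{fact:graph}(i), the system $W_e\ge w_e$ is solvable if for each cycle in $A$ the sum $\sum_\gamma w_e$ does not exceed \eqref{eq:cyclesum}. Some edge of $\gamma$ has $T_e=t_{\lambda(\gamma)}$, whereas the edges of $\gamma$ in $\Ah$ have $T_e=o(t_{\lambda(\gamma)})$. Hence $\sum_\gamma w_e\le t_{\lambda(\gamma)}(-\epsilon+o(1))$. As $P(\gamma)\le0$, the system is solvable for all large $k$. Letting $\epsilon$ tend to zero slowly enough with $k$ gives \eqref{eq:potentials}.
\end{proof}

We turn to currents; the rest of this section is needed only for fixed residues. Let real numbers $\beta_e=-\beta_{-e}$ and $b_\ell$ be given. Assume that $b_\ell=0$ for all legs below the top level, and that
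\begin{equation}\label{eq:top}
 \sum_{e\in I_v,\ d(e)=0}\beta_e+\sum_{\ell\in I_v}b_\ell=0\qquad\text{if }\lambda(v)=0.
\end{equation}
Let $\Eo=-\Eo$ be a set of edges on which $\beta$ vanishes. A {\em signing} is a function $\varsigma:\Eo\to\{-1,0,1\}$ with $\varsigma_{-e}=-\varsigma_e$. For $S\subset V$, let $\partial^*S$ be obtained from $\partial S$ by removing the edges $e\in\Eo$ with $\varsigma_e\ge0$.

\begin{df}\label{df:current}
A signing satisfies the {\em current condition} if the following holds for every $S\subset V$. If $\partial^*S$ is empty, then $\varsigma=0$ on $\partial S$. If $\partial^*S$ is non-empty and the least depth $j$ of its edges is positive, then
$$
 Q(S):=\sum_{e\in\partial^*S,\ d(e)=j}\beta_e\le0 .
$$
\end{df}

\begin{lm}\label{lm:currents}
For any system of scales, the current condition holds if and only if there are sequences $c_e=-c_{-e}$ such that
$$
 \sum_{e\in I_v}c_e+\sum_{\ell\in I_v}b_\ell=0,\qquad c_e=\tau_e(\beta_e+o(1)),\qquad \operatorname{sign}c_e=\varsigma_e\ \text{ on }\Eo .
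$$
\end{lm}
\begin{proof}
Let $b(S)$ be the sum of $b_\ell$ over the legs attached to $S$. Summing \eqref{eq:top} over the top vertices of $S$ gives $b(S)=-\sum_{e\in\partial^*S,\,d(e)=0}\beta_e$. Thus $b(S)=0$ if $\partial^*S$ is empty, and in particular $b(V)=0$. Otherwise, setting $Q(S)=0$ when $j=0$, we have
\begin{equation}\label{eq:cutsum}
 b(S)+\sum_{e\in\partial^*S}\tau_e\beta_e=t_j\bigl(Q(S)+o(1)\bigr).
\end{equation}
If the $c_e$ exist, then $b(S)+\sum_{\partial S}c_e=0$, and $c_e\ge0$ on $\partial S\setminus\partial^*S$. Both parts of the current condition follow.

Conversely, fix $0<\epsilon<1/(1+\#E)$. Put $l_e=\varsigma_e\epsilon^2t_L$ for $e\in\Eo$ with $\varsigma_e\ge0$, and $l_e=\tau_e(\beta_e-\epsilon)$ for all other edges. Then $l_e+l_{-e}\le0$. The sum $b(S)+\sum_{\partial S}l_e$ is zero if $\partial^*S$ is empty. Otherwise, by \eqref{eq:cutsum}, it is at most $t_j(-\epsilon+\epsilon^2\#E+o(1))$, which is negative for large $k$. Fact~\ref{fact:graph}(ii) gives a flow with $l_e\le c_e\le-l_{-e}$. It has the required signs, and $|c_e-\tau_e\beta_e|\le\epsilon\tau_e$. Now let $\epsilon$ tend to zero slowly.
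\end{proof}

\section{Notation for RN differentials and twisted RN differentials}\label{sec:notation}
Fix $g,n$ with $2g-2+n>0$, and integers $m_1,\dots,m_n$. By an RN differential on a smooth curve with marked points $p_1,\dots,p_n$ we mean a non-zero section $\Psi$ of $\calL=\omega(\sum(m_\ell+1)p_\ell)$ whose periods on the complement of the marked points are real. Its divisor of zeroes $Z(\Psi)$, as a section of $\calL$, has degree $N=2g-2+\sum(m_\ell+1)$. For jet curves all $m_\ell\ge0$. We allow negative $m_\ell$ in order to mark zeroes.

\begin{notat}
Fix a stable pointed curve $C$ with dual graph $\Gamma$. Let $C^v$ be the components of its normalization $\tilde C$. An oriented edge $e$ corresponds to a preimage $q_e\in C^{v(e)}$ of a node, and for a leg we put $q_\ell=p_\ell$. Let $\calC\to\calB$ be a plumbing family of $C$, as in \cite{GKN}. Near each node it is given by $z_ez_{-e}=s_e$, where $z_e$ restricts to a local coordinate at $q_e$, and $s_e=s_{-e}$ is the plumbing parameter.

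We write $C_k\to C$ for a sequence of smooth fibers over points tending to the origin of $\calB$. Convergence of divisors is understood in $\calC$. For sections of $\calL$, the notation $\Psi_k/t_{v,k}\to\Phi^v$ means local uniform convergence near the points of $C^v$ other than the nodes. Jet curves converge if the curves and the singular parts do.
\end{notat}

We use the standard fact that $\calC\to\calB$ is a Kuranishi family \cite[Chapter XI]{ACG}: near its base point, any holomorphic deformation of the pointed curve $C$ is a pullback of this family, by a map that is the identity on $C$.

\begin{df}
A {\em twisted RN differential} $\Phi$ is a collection of non-zero meromorphic differentials $\Phi^v$ on $C^v$ with real periods, holomorphic away from the points $q_x$, such that $\ord_{p_\ell}\Phi\ge-m_\ell-1$ and
$$
 N_e:=\kappa_e+\kappa_{-e}\ge0,\qquad\text{where }\kappa_e:=\ord_{q_e}\Phi+1 .
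$$
Its divisor $Z(\Phi)$ consists of the zeroes of $\Phi$, as a section of $\calL$, on the smooth locus of $C$, and of each node with multiplicity $N_e$. It is effective of degree $N$.
\end{df}

Define $a_e\in\CC^*$ and $b_x\in\RR$, for all edges and legs $x$, by
$$
 \Phi=(a_ez_e^{\kappa_e}+\text{higher order terms})\,\frac{dz_e}{z_e},\qquad \Res_{q_x}\Phi=ib_x .
$$
Choose primitives $F^v=\Im\int\Phi^v$, and let $h_e$ be the mean of $F^{v(e)}-b_e\ln|z_e|$ over a small circle $|z_e|=\mathrm{const}$. If $\Phi$ is regular at $q_e$, then $h_e=F^{v(e)}(q_e)$.

There are four kinds of nodes. A node is {\em vertical} if one of $\kappa_{\pm e}$ is negative, and then the other is positive. It is {\em horizontal} if both are zero, {\em mixed} if one is zero and the other positive, and {\em open} if both are positive. The last name refers to an open circuit. Let $\Eo$ be the set of oriented edges of open nodes.

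\begin{df}
A {\em leveled} twisted RN differential is a pair $(\Phi,\lambda)$, with $\lambda$ as in section~\ref{sec:graph}, such that
\begin{itemize}
\item $\lambda(v(e))<\lambda(v(-e))$ whenever $\kappa_e>0\ge\kappa_{-e}$;
\item $\lambda(v(e))=\lambda(v(-e))$ and $b_e=-b_{-e}$ at horizontal nodes.
\end{itemize}
Put $\beta_e=b_e$ if $\kappa_e\le0$, put $\beta_e=-b_{-e}$ if $\kappa_{-e}\le0$, and put $\beta_e=0$ on $\Eo$. An oriented edge is {\em ascending} if it is vertical, or if it is horizontal or mixed and $\beta_e>0$. Let $A$ be the set of ascending edges, and $\Ah$ the set of horizontal ascending edges. We say that $(\Phi,\lambda)$ satisfies the {\em voltage condition} if $(A,\Ah)$ does.
\end{df}

If a cycle $\gamma$ has no horizontal edge on its highest level, then $\Phi$ is regular at the points where $\gamma$ enters and leaves the components of that level. Thus
$$
 P(\gamma)=\sum_{j:\ \lambda(v(e_j))=\lambda(\gamma)}\Im\int_{q_{e_j}}^{q_{-e_{j+1}}}\Phi ,
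$$
and we recover the condition stated in the introduction.

\begin{df}
The pair $(\Phi,\lambda)$ is a {\em multi-scale limit} if there are curves $C_k\to C$, RN differentials $\Psi_k$ on them, and a system of scales, such that $\Psi_k/t_{\lambda(v),k}\to\Phi^v$ for all $v$.
\end{df}

\section{Statement of results}\label{sec:results}

\begin{thm}\label{thm:main}
A leveled twisted RN differential is a multi-scale limit if and only if it satisfies the voltage condition. In that case it is a multi-scale limit for every system of scales.
\end{thm}

\begin{thm}\label{thm:zeroes}
Let $X=(C,\sigma_1,\dots,\sigma_n)$ be a stable jet curve, and let $D$ be an effective divisor on $C$, whose support may contain nodes. The following are equivalent.
\begin{enumerate}
\item There are smooth jet curves $X_k\to X$ whose RN differentials satisfy $Z(\Psi_k)\to D$.
\item $D=Z(\Phi)$ for a leveled twisted RN differential $(\Phi,\lambda)$ satisfying the voltage condition, such that $\sigma_\ell$ is the singular part of $\Phi$ at $p_\ell$ if $p_\ell$ lies on the top level, and $\sigma_\ell=0$ otherwise.
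\end{enumerate}
\end{thm}

\begin{cor}\label{cor:strata}
Let $\mu_1+\dots+\mu_n=2g-2$, and put $m_\ell=-\mu_\ell-1$. Consider the locus in $\calM_{g,n}$ of curves that carry an RN differential with divisor $\sum\mu_\ell p_\ell$. A stable curve lies in the closure of this locus if and only if it carries a leveled twisted RN differential satisfying the voltage condition.
\end{cor}

Next we keep the residues fixed. If $b_\ell=0$ below the top level, then \eqref{eq:top} is the residue theorem, so Definition~\ref{df:current} applies to $(\Phi,\lambda)$.

\begin{thm}\label{thm:fixed}
A leveled twisted RN differential is the multi-scale limit of a sequence whose residues at the marked points do not depend on $k$ if and only if $b_\ell=0$ below the top level, and there is a signing $\varsigma$ such that
\begin{enumerate}
\item $\varsigma$ satisfies the current condition, and
\item $(A_\varsigma,\Ah)$ satisfies the voltage condition, where $A_\varsigma=A\cup\{e\in\Eo:\varsigma_e\ge0\}$.
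\end{enumerate}
With these requirements in place of the voltage condition, Theorem~\ref{thm:zeroes} holds for sequences $X_k$ with constant residues.
\end{thm}

\begin{rem}
Suppose there are no open nodes, as is the case for strata. Comparing $S$ with its complement turns the current condition into $Q(S)=0$. The least depth in $\partial S$ is at least $j$ exactly when $S\cap\{\lambda<j\}$ is a union of connected components of the subgraph $\{\lambda<j\}$. Vertices of level $j$ contribute nothing to $Q(S)$, by the residue theorem. So the condition says that, for each such component, the residues at the nodes joining it to level $j$ add up to zero. This is the global residue condition of \cite{strata}, imposed also on the components that contain marked poles.
\end{rem}

Finally we prescribe the degeneration. The {\em currents} of an RN differential $\Psi_k$ on $C_k$ are the real numbers $c_x$ given by $ic_\ell=\Res_{p_\ell}\Psi_k$ and $ic_e=\frac1{2\pi i}\oint\Psi_k$. The integral is over a circle $|z_e|=\mathrm{const}$, oriented counterclockwise.

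\begin{thm}\label{thm:plumbing}
Let $\Phi$ be a twisted RN differential. Let arbitrary sequences $t_v>0$, $c_x\in\RR$ and $s_e=s_{-e}\in\CC^*$ be given, with $s_e\to0$. Put $\rho_e=-\ln|s_e|$, and define $T_e$ and $W_e$ by \eqref{eq:T} and \eqref{eq:W}.

There exist curves $C_k\to C$ with plumbing parameters $s_e(1+o(1))$, and RN differentials $\Psi_k$ with currents $c_x$, such that $\Psi_k/t_v\to\Phi^v$ for all $v$, if and only if the following three conditions hold.
\begin{itemize}
\item[(B)] For every $e\in E$,
$$
 \lim_{k\to\infty}\frac{t_{v(e)}}{t_{v(-e)}}\,a_es_e^{\kappa_e}=\begin{cases}-a_{-e}&\text{if }N_e=0,\\ 0&\text{if }N_e>0.\end{cases}
$$
\item[(K1)] We have $c_{-e}=-c_e$, $\ \sum_{x\in I_v}c_x=0$, $\ c_\ell=0$ if $m_\ell<0$, and $c_x=t_{v(x)}(b_x+o(1))$ for all edges and legs $x$.
\item[(K2)] There are potentials such that $c_e\rho_e=W_e+o(T_e)$ for every $e\in E$.
\end{itemize}
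\end{thm}

The factors $1+o(1)$ do not affect the rates of degeneration defined in \cite{GKN}. The theorem therefore also applies to admissible sequences with any given rates.

\section{Limits of RN differentials in plumbing coordinates}\label{sec:necessary}

\begin{prop}\label{prop:compact}
Let $\Psi_k$ be RN differentials on $C_k\to C$. After passing to a subsequence, there are $t_{v,k}>0$ and a twisted RN differential $\Phi$ with $\Psi_k/t_{v,k}\to\Phi^v$ for all $v$. Whenever such convergence holds, $Z(\Psi_k)\to Z(\Phi)$.
\end{prop}
\begin{proof}
The bundle $\calA=\omega_{\calC/\calB}(\sum p_\ell)$ is relatively ample. After shrinking $\calB$, for large $M$ there are sections $\theta_1$ of $\calL\otimes\calA^M$ and $\theta_2$ of $\calA^M$ that vanish identically on no component of $C$. The meromorphic functions $f_k=\Psi_k\theta_2/\theta_1$ on $C_k$ have bounded degree. Pass to a subsequence along which their zeroes and poles converge.

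Fix $v$. Choose a closed disk $\Delta\subset C^v$ that avoids these limit points, the nodes, and the zeroes of $\theta_1\theta_2$. Transport it to $C_k$ by a local product structure of $\calC$, and put $t_{v,k}=\max_\Delta|f_k|$. We may assume that the points where $f_k=2t_{v,k}$ converge too. Then, locally outside a finite set $\Sigma\subset C^v$, the functions $f_k/t_{v,k}$ eventually omit $0,2,\infty$. We include in $\Sigma$ the nodes and the zeroes of $\theta_2$.

By Montel's theorem a subsequence converges on $C^v\setminus\Sigma$ to a function $f$, which is not identically $\infty$ because of the bound on $\Delta$. By Hurwitz's theorem $f$ is constant or omits the same three values, so by Picard's theorem it is meromorphic on $C^v$. Thus $\Psi_k/t_{v,k}\to\Phi^v:=f\theta_1/\theta_2$ outside $\Sigma$. The $\Psi_k$ are holomorphic sections of $\calL$, so the maximum principle extends the convergence to the points of $\Sigma$ other than the nodes. In particular $\max_\Delta|f|=1$, and $\Phi^v\ne0$. The periods of $\Phi^v$ are limits of real numbers.

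At smooth points of $C$ the zeroes converge by Hurwitz's theorem. Near a node write $\Psi_k=\psi_k\,dz_e/z_e=-\psi_k\,dz_{-e}/z_{-e}$. For small $R$ and large $k$, the function $\psi_k(z_e)$ has winding number $\kappa_e$ on $|z_e|=R$, and $-\kappa_{-e}$ on $|z_e|=|s_e|/R$. So it has $N_e$ zeroes between these circles. This proves both $N_e\ge0$ and the statement on divisors.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:plumbing}]
The conditions are unaffected by multiplying $s_e$ by $1+o(1)$, since (K1) gives $c_e=O(T_e)$. So let $s_e$ be the actual plumbing parameters. On the neck we have
$$
 \Psi_k=\sum_ju_jz_e^j\,\frac{dz_e}{z_e}=-\sum_ju_js_e^jz_{-e}^{-j}\,\frac{dz_{-e}}{z_{-e}} .
$$
Convergence on $C^{v(e)}$ gives $u_{\kappa_e}/t_{v(e)}\to a_e$. Convergence on $C^{v(-e)}$ shows that $-u_{\kappa_e}s_e^{\kappa_e}/t_{v(-e)}$ tends to the coefficient of $z_{-e}^{-\kappa_e}\,dz_{-e}/z_{-e}$ in $\Phi$. This coefficient is $a_{-e}$ if $N_e=0$, and zero otherwise, which proves (B). Condition (K1) follows from Stokes' theorem and the convergence of the periods.

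Let $F_k=\Im\int\Psi_k$. Its mean over the circle $|z_e|=R$ has the form $H_e+c_e\ln R$. The same circle is $|z_{-e}|=|s_e|/R$, so
\begin{equation}\label{eq:ohm}
 H_e-H_{-e}=c_e\rho_e .
\end{equation}
Choose constants $U_v$ such that $(F_k-U_v)/t_v\to F^v$ away from the points $q_x$. Taking means over a fixed circle gives $H_e=U_{v(e)}+t_{v(e)}(h_e+o(1))$. Substituting this in \eqref{eq:ohm} proves (K2).
\end{proof}

For later use, apply (B) to an edge with $\kappa_e\le0<\kappa_{-e}$. It gives
\begin{equation}\label{eq:lower}
 t_{v(e)}=o(t_{v(-e)}),\qquad\text{and}\quad t_{v(e)}=O\bigl(|s_e|\,t_{v(-e)}\bigr)\ \text{ if }\kappa_e<0.
\end{equation}

\begin{cor}\label{cor:levels}
Any sequence of RN differentials on curves $C_k\to C$ has a subsequence which, after multiplication by positive constants, has a leveled twisted RN differential as a multi-scale limit.
\end{cor}
\begin{proof}
In Proposition~\ref{prop:compact} we may assume that all ratios $t_v/t_{v'}$ converge in $[0,\infty]$. After multiplying each $\Phi^v$ by a positive constant, we may take comparable scales to be equal. This defines $\lambda$, and we divide $\Psi_k$ by the largest scale. The pair $(\Phi,\lambda)$ is leveled by \eqref{eq:lower}, and by (B) at the horizontal nodes.
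\end{proof}

\section{Constructing RN differentials: proof of Theorem~\ref{thm:plumbing}}\label{sec:construction}
Assume (B), (K1) and (K2). We construct a holomorphic deformation of $C$ that depends only on $\Phi$, and then find the required curves among its fibers.

\subsubsection*{Coordinates}
Let $\Sigma\subset\tilde C$ consist of the points $q_x$ and all zeroes of $\Phi$. Choose disjoint coordinate disks $\{|y|<3R\}$ centered at the points of $\Sigma$, and denote the coordinate at $q_x$ by $y_x$. Recall that a differential with a pole of order $1-\kappa\ge2$ equals $(y^\kappa+\mathrm{const})\,dy/y$ in a suitable coordinate, while at other points it can be made a monomial \cite[Section 4]{strata}. After a linear rescaling, we can therefore choose $y_e=z_e+O(z_e^2)$ so that
$$
 \Phi=\varphi_e(y_e)\frac{dy_e}{y_e},\qquad
 \varphi_e(y)=\begin{cases}a_ey^{\kappa_e}+ib_e&\text{if }\kappa_e\ne0,\\ ib_e&\text{if }\kappa_e=0.\end{cases}
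$$
Computing $h_e$ with $y_e$ instead of $z_e$ does not change it if $\kappa_e\ge0$. If $\kappa_e<0$, then by \eqref{eq:lower} the value of $h_e$ does not affect (K2). So from now on we compute $h_e$ with $y_e$.

On each disk fix a real smooth function $\chi$ with compact support, equal to $1$ for $|y|\le2R$. At $q_x$ denote it by $\chi_x$.

\subsubsection*{A space of closed forms}
Consider real vectors $\delta=(\delta_x)$ with $\sum_{x\in I_v}\delta_x=0$ for all $v$, and $\delta_\ell=0$ if $m_\ell<0$. There is a smooth closed form $\Omega(\delta)$ on $\tilde C\setminus\{q_x\}$, linear in $\delta$, with the following properties:
\begin{itemize}
\item it equals $i\delta_x\,dy_x/y_x$ for $|y_x|\le2R$;
\item it vanishes on the disks of radius $2R$ at the other points of $\Sigma$;
\item $\Im\Omega(\delta)=d\bigl(\sum_x\delta_x\chi_x\ln|y_x|\bigr)$.
\end{itemize}
Only the real part has to be found. Take the real part of the RN differentials on the $C^v$ with simple poles of residues $i\delta_x$. On each disk it differs from the required expression by an exact form $du$, where $u$ is smooth and vanishes at the center. Subtract the forms $d(\chi u)$.

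Let $\calF$ be the complex span of the forms $\Omega(\delta)$ and of the forms $d(\chi_ey_e^j)$, for $e\in E$ and $|j|\le\max_{e'}|\kappa_{e'}|$. It is finite-dimensional. Its elements are closed, and are meromorphic on the disks $|y|<2R$.

\subsubsection*{The deformation}
The complement $K$ of the disks $|y|<R$ is compact, and $\Phi$ has no zeroes or poles on it. For small $\omega\in\calF$, the local primitives of $\Phi+\omega$ on $K$ are thus orientation-preserving local diffeomorphisms to $\CC$. They differ by translations, and are holomorphic in $y$ for $R<|y|<2R$. Together with the coordinates $y$ on the disks $|y|<2R$, they define a complex structure on $\tilde C$ in which $\Phi+\omega$ is meromorphic. The transition functions are holomorphic in $\omega$. Hence we obtain a holomorphic family of compact Riemann surfaces, with sections $q_x$ and coordinates $y_x$.

Plumb this family by the equations $y_ey_{-e}=s_e$, $|y_{\pm e}|<R$. The result is a holomorphic deformation $\calY$ of the pointed curve $C$, with fibers $Y_{\omega,s}$. Near any compact subset of $C^v$ that avoids the nodes, $\Phi+\omega$ is a holomorphic section of $\calL$ on $\calY$. Indeed, $\omega$ has at most a simple pole at $p_\ell$, and vanishes near $p_\ell$ if $m_\ell<0$.

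\subsubsection*{The differential on the necks}
Put $\alpha_e=0$ if $\kappa_e=0$ or $\kappa_e=-\kappa_{-e}<0$, and $\alpha_e=a_e$ otherwise. Define Laurent polynomials, depending on $k$, by
$$
 f_e(y)=ic_e+t_{v(e)}\alpha_ey^{\kappa_e}-t_{v(-e)}\alpha_{-e}(s_e/y)^{\kappa_{-e}} .
$$
The constant term of $f_e$ is $ic_e$, and $f_{-e}(s_e/y)=-f_e(y)$. So the forms $f_e(y_e)\,dy_e/y_e$ for $e$ and for $-e$ agree on the neck. Moreover, coefficientwise,
\begin{equation}\label{eq:fconv}
 f_e/t_{v(e)}\to\varphi_e .
\end{equation}
For the constant term this is (K1). If $N_e>0$, the last term of $f_e$ is $o(t_{v(e)})$, by (B) for $-e$. If $N_e=0$ and $\kappa_e\ge0$, that term is absent. If $N_e=0$ and $\kappa_e<0$, the middle term is absent, and the last term divided by $t_{v(e)}$ tends to $a_ey^{\kappa_e}$, again by (B) for $-e$.

\subsubsection*{The RN differential}
Put
$$
 \delta_x=\frac{c_x}{t_{v(x)}}-b_x,\qquad \eta_e=\frac{c_e\rho_e-W_e}{t_{v(e)}+t_{v(-e)}}=-\eta_{-e}.
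$$
These tend to zero by (K1) and (K2). By (K1) and the residue theorem, $\Omega(\delta)$ is defined. Let $g_e$ be the Laurent polynomial without constant term such that
$$
 y\,g_e'(y)=f_e(y)/t_{v(e)}-\varphi_e(y)-i\delta_e .
$$
It exists because the right-hand side has no constant term, and it tends to zero by \eqref{eq:fconv}. Thus
$$
 \omega_k:=\Omega(\delta)+\sum_{e\in E}d\bigl(\chi_e\cdot(g_e(y_e)+i\eta_e)\bigr)\ \longrightarrow\ 0\quad\text{in }\calF .
$$

Let $C_k=Y_{\omega_k,s_k}$, and define $\Psi_k=t_v(\Phi^v+\omega_k)$ on the part of $C_k$ that comes from $C^v$. For $|y_e|\le2R$ this equals $f_e(y_e)\,dy_e/y_e$. So $\Psi_k$ is a global holomorphic section of $\calL$ on $C_k$.

On the part that comes from $C^v$, a primitive of $\Im\Psi_k$ is
$$
 U_v+t_v\Bigl(F^v+\sum_{x\in I_v}\delta_x\chi_x\ln|y_x|+\sum_{e\in I_v}\chi_e\cdot(\Im g_e+\eta_e)\Bigr).
$$
Its mean over a circle $|y_e|=R'\le R$ is $H_e+c_e\ln R'$, where $H_e=U_{v(e)}+t_{v(e)}(h_e+\eta_e)$. By the choice of $\eta_e$,
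$$
 H_e-H_{-e}=W_e+(t_{v(e)}+t_{v(-e)})\eta_e=c_e\rho_e .
$$
As in \eqref{eq:ohm}, this says that the primitives from the two sides of a neck have the same mean over any of its circles. They differ by a constant, and so they coincide. Hence $\Im\Psi_k$ is exact, and $\Psi_k$ is an RN differential. Its currents are $c_x$.

\subsubsection*{Comparison with the plumbing family}
Near the origin, $\calY$ is a pullback of $\calC$. Since $(\omega_k,s_k)\to0$, we obtain $C_k\to C$ and $\Psi_k/t_v\to\Phi^v$. It remains to compare $s_e=y_ey_{-e}$ with the plumbing parameter $s'_e=z_ez_{-e}$ of $C_k$, which is non-zero because $C_k$ is smooth.

Fix a small $R'$. The function $z_e/y_e$ is holomorphic and nowhere zero on the annulus $\{|y_{\pm e}|\le R'\}\subset C_k$. On the circle $|y_e|=R'$ it converges to a function that is holomorphic and nowhere zero on the disk, with value $1$ at the center. It therefore has a holomorphic logarithm on the annulus whose mean over this circle tends to zero. The mean is the same over all circles of the annulus. The same argument applies to $z_{-e}/y_{-e}$. The sum of the two logarithms is a logarithm of the constant $s'_e/s_e$, so $s'_e/s_e\to1$. This completes the proof of Theorem~\ref{thm:plumbing}.\qed

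\section{Multi-scale limits: proof of Theorems~\ref{thm:main} and~\ref{thm:fixed}}\label{sec:multiscale}
Fix a leveled twisted RN differential and a system of scales. The asymptotic conditions of (K1) for $e$ and $-e$ are then together equivalent to
\begin{equation}\label{eq:cbeta}
 c_e=\tau_e(\beta_e+o(1)).
\end{equation}
By Theorem~\ref{thm:plumbing}, we have to decide when (B), (K1), (K2) can be solved for $s_e$, $c_x$ and $U_v$. We first treat the nodes that are not open.

\begin{lm}\label{lm:necks}
Let $c_x$ satisfy {\rm(K1)}, and let potentials be given. The inequalities \eqref{eq:potentials} hold for $(A,\Ah)$ if and only if, at all nodes that are not open, one can choose $s_e\to0$ satisfying {\rm(B)} and the equation of {\rm(K2)}.
\end{lm}
\begin{proof}
Suppose the $s_e$ exist. At a vertical node, \eqref{eq:lower} gives $c_e\rho_e=O(|s_e|\rho_eT_e)=o(T_e)$. On the other ascending edges $c_e\rho_e>0$, and on the horizontal ones $c_e\rho_e/T_e\to+\infty$. So (K2) implies \eqref{eq:potentials}.

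Conversely, assume \eqref{eq:potentials}.

At a horizontal node, orient $e$ to be ascending, and put $\rho_e=W_e/c_e$ and $s_e=\exp(-\rho_e)$. Then $\rho_e\to+\infty$, (K2) holds exactly, and (B) is the equality $b_e=-b_{-e}$.

At a mixed node we have $T_e/\tau_e\to\infty$. Orient $e$ to be ascending, so that $c_e>0$, and put
$$
 \rho_e=\max\bigl(W_e/c_e,\ 2\ln(T_e/\tau_e)\bigr),\qquad s_e=\exp(-\rho_e).
$$
Then $|s_e|T_e/\tau_e\to0$ and $\tau_e/T_e\to0$, which give (B) for the two orientations. If the maximum is the first term, (K2) holds exactly. Otherwise $-o(T_e)\le W_e\le c_e\rho_e=o(T_e)$, and (K2) holds again.

At a vertical node both orientations are ascending, so $W_e=o(T_e)$. Orient $e$ so that $\kappa_e>0$. If $N_e=0$, let $s_e$ be any solution of $T_ea_es_e^{\kappa_e}=-\tau_ea_{-e}$. If $N_e>0$, let $s_e>0$ solve $T_es_e^{\kappa_e-1/2}=\tau_e$. The two expressions in (B) are then $O(s_e^{1/2})$ and $O(s_e^{N_e-1/2})$. In both cases (B) holds, and $c_e\rho_e=O(\tau_e\ln(T_e/\tau_e))=o(T_e)$, which gives (K2).
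\end{proof}

At an open node $\kappa_{\pm e}\ge1$, so (B) holds as soon as
\begin{equation}\label{eq:openB}
 \rho_e-\ln(T_e/\tau_e)\to+\infty .
\end{equation}
The next lemma lets us drain small excess currents into the marked points.

\begin{lm}\label{lm:path}
Assume the voltage condition. Then every vertex $v$ is joined to a component on which $\Phi$ has a pole at a marked point, by a path that crosses no open node and on which $\lambda\le\lambda(v)$.
\end{lm}
\begin{proof}
Let $Y$ be the set of vertices that can be reached from $v$ by such paths, and let $Y_0\subset Y$ be the subset where $\lambda$ is least. If $\Phi$ has a pole at $q_e$, with $v(e)\in Y_0$, then the node is horizontal and $v(-e)\in Y_0$. Otherwise it would lead to a higher vertex of $Y$.

Suppose that $\Phi$ has no poles at the marked points on $Y_0$. A non-zero holomorphic differential cannot have all its periods real. So each component in $Y_0$ has simple poles at some horizontal nodes and no other poles, and by the residue theorem one of these has $b_e>0$. Thus every vertex of $Y_0$ is the target of an edge of $\Ah$ that starts in $Y_0$. Following these edges backwards produces a cycle in $\Ah$, contrary to the voltage condition.
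\end{proof}

In particular, every connected component of the part of $C$ above a given level contains a marked pole. The global residue condition of \cite{strata} concerns only the components that do not, and so it is vacuous.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A multi-scale limit satisfies (B), (K1), (K2), and therefore the voltage condition, by Lemmas~\ref{lm:necks} and~\ref{lm:potentials}.

Conversely, assume the voltage condition, take any system of scales, and choose potentials by Lemma~\ref{lm:potentials}. At the open nodes put
$$
 \rho_e=\ln(T_e/\tau_e)+k\,(1+|W_e|/t_L),\qquad s_e=\exp(-\rho_e),\qquad c_e=W_e/\rho_e .
$$
Then \eqref{eq:openB} and (K2) hold there, and $c_e=o(t_L)$. At the other nodes start with $c_e=\tau_e\beta_e$, and on the legs with $c_\ell=t_{v(\ell)}b_\ell$. All of (K1) now holds, except that the sums $\Delta_v=\sum_{x\in I_v}c_x$ need not vanish. By the residue theorem, $\Delta_v=o(t_v)$.

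For each $v$ take the path $e_1,\dots,e_r$ from $v$ to a marked pole $p_\ell$ given by Lemma~\ref{lm:path}. Add $\Delta_v$ to each $c_{e_j}$, and subtract it from each $c_{-e_j}$ and from $c_\ell$. This cancels the sum at $v$ and leaves the other sums unchanged. Since $\lambda\le\lambda(v)$ along the path, each $c_x$ changes by $o(t_{v(x)})$. The currents at the open nodes do not change, and $m_\ell\ge0$. After doing this for all $v$, condition (K1) holds. Lemma~\ref{lm:necks} provides the remaining $s_e$, and Theorem~\ref{thm:plumbing} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Suppose that the $c_\ell$ do not depend on $k$. Then (K1) gives $c_\ell=b_\ell$ on the top level, and $c_\ell=b_\ell=0$ below it. Pass to a subsequence on which $\varsigma_e=\operatorname{sign}c_e$ is constant for every $e\in\Eo$. The current condition follows from \eqref{eq:cbeta} and Lemma~\ref{lm:currents}. If $\varsigma_e\ge0$, then (K2) gives $W_e\ge-o(T_e)$. Together with Lemma~\ref{lm:necks} this proves \eqref{eq:potentials} for $(A_\varsigma,\Ah)$, and so the voltage condition for this pair.

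Conversely, take any system of scales and put $c_\ell=b_\ell$. Choose $c_e$ by Lemma~\ref{lm:currents}, and potentials by Lemma~\ref{lm:potentials} for $(A_\varsigma,\Ah)$. Then (K1) holds, and Lemma~\ref{lm:necks} deals with the nodes that are not open.

At an open node we take $s_e=\exp(-\rho_e)$, with $\rho_e$ as follows. If $\varsigma_e=0$, then $c_e=0$ and $W_e=o(T_e)$, so any $\rho_e$ satisfying \eqref{eq:openB} will do. Otherwise orient $e$ so that $\varsigma_e=1$. Then $0<c_e=o(\tau_e)$, and we put
$$
 \rho_e=\max\Bigl(W_e/c_e,\ \ln(T_e/\tau_e)+\sqrt{\tau_e/c_e}\Bigr).
$$
This satisfies \eqref{eq:openB}. If the maximum is the first term, (K2) holds exactly. Otherwise $-o(T_e)\le W_e\le c_e\rho_e=o(T_e)$. Thus Theorem~\ref{thm:plumbing} applies. The statement on jet curves is proved in the next section.
\end{proof}

\section{Limits of zeroes of RN differentials}\label{sec:zeroes}

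\begin{proof}[Proof of Theorem~\ref{thm:zeroes}]
Assume (2), and let $\Psi_k$ be given by Theorem~\ref{thm:main}. Since $t_{0,k}=1$ and the other scales tend to zero, the singular parts of $\Psi_k$ tend to $\sigma_\ell$. They define jet curves $X_k\to X$, and $Z(\Psi_k)\to D$ by Proposition~\ref{prop:compact}.

Assume (1). By Corollary~\ref{cor:levels}, along a subsequence and for some $\nu_k>0$, the differentials $\Psi_k/\nu_k$ have a multi-scale limit $(\Phi,\lambda)$. It satisfies the voltage condition, and $Z(\Phi)=D$. The singular parts $\sigma_{\ell,k}/\nu_k$ converge to those of $\Phi$ on the top level, and to zero below it. By Lemma~\ref{lm:path}, $\Phi$ has a pole at a marked point of the top level, so these limits are not all zero. The limits $\sigma_\ell$ of $\sigma_{\ell,k}$ are not all zero either. Hence $\nu_k$ has a finite positive limit. Multiplying $\Phi$ by this limit, we see that the sequence $\Psi_k$ itself has $(\Phi,\lambda)$ as a multi-scale limit, and (2) follows.

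The same argument, with Theorem~\ref{thm:fixed} in place of Theorem~\ref{thm:main}, treats sequences with constant residues.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strata}]
Here $N=0$, so every non-zero section of $\calL$ on a smooth curve is a differential with divisor $\sum\mu_\ell p_\ell$. Apply Corollary~\ref{cor:levels} and Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}
For a stable jet curve $X$, the limits of zeroes form a compact connected semi-algebraic subset of $\operatorname{Sym}^NC$. If $C$ is of compact type, the voltage condition can be omitted from Theorem~\ref{thm:zeroes}.
\end{cor}
\begin{proof}
The point $X$ has a basis of neighborhoods in which the smooth jet curves form a connected set, and on this set the divisor of zeroes is continuous. Taking closures of its graph in the relative symmetric product exhibits the set of limits as a decreasing intersection of compact connected sets.

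The pole orders at nodes on each level are bounded in terms of the orders of zeroes on the higher levels. By induction on the level, only finitely many vectors $(\kappa_e)$ occur. Fix $(\kappa_e)$, $\lambda$, and the signs of the $\beta_e$. The differentials in Theorem~\ref{thm:zeroes}(2) then form a subset of a finite-dimensional real vector space, defined by affine equations, linear inequalities, and the conditions $a_e\ne0$. The map $\Phi\mapsto Z(\Phi)$ is algebraic on this subset, so its image is semi-algebraic.

If $\Gamma$ is a tree, the only cycles in $A$ are the pairs $(e,-e)$ with $e$ vertical, and for these $P=0$.
\end{proof}

We finish with a family of curves for which the criterion takes a simple form. Let $n=1$ and $m_1=1$, so that $\Psi$ has one double pole. Let $C$ consist of smooth components $C^+\ni p_1$ and $C^-$ meeting at nodes $q_1,\dots,q_r$. Suppose that the RN differential $\Psi^+$ on $C^+$ with singular part $\sigma_1$ does not vanish at the nodes. Let $h_j$ be the value of $\Im\int\Psi^+$ at $q_j$.

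In Theorem~\ref{thm:zeroes} the component $C^+$ must be on top. The component $C^-$ must lie below it, since otherwise the poles of $\Phi^-$ would give a cycle in $\Ah$. Thus $\Phi^+=\Psi^+$, and $\Phi^-$ has at most double poles at the $q_j$, with residues that we denote $ib_j$.

The edge entering $C^-$ at $q_j$ is ascending if the pole there is double or $b_j>0$. The edge entering $C^+$ at $q_{j'}$ is ascending if the pole there is double or $b_{j'}<0$. For the cycle formed by two such edges, $P=h_j-h_{j'}$. So the voltage condition says that there is a real number $h$ such that
\begin{equation}\label{eq:water}
 b_j(h-h_j)\ge0\ \text{ for all }j,\qquad h_j=h\ \text{ at every double pole of }\Phi^- .
\end{equation}

\begin{ex}\label{ex:arc}
Let $C^\pm$ be rational and $r=3$, so that $g=2$, and suppose $h_1<h_2<h_3$. Choose the coordinate $\xi$ on $C^-$ in which $q_1,q_2,q_3$ are $0,\infty,1$. Consider $D=q_1+q_2+q_3+\zeta$, where $\zeta\in C^-$ is not a node. For $Z(\Phi)=D$ we need
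$$
 \Phi^-=i\Bigl(\frac{b_1}{\xi}+\frac{b_3}{\xi-1}\Bigr)d\xi,\qquad \zeta=\frac{b_1}{b_1+b_3},
$$
with $b_1$, $b_3$ and $b_2=-b_1-b_3$ non-zero. So $D$ is the divisor of a leveled twisted RN differential with top level $\Psi^+$ for every $\zeta\in\RR\setminus\{0,1\}$, and the global residue condition holds for all of them. However, \eqref{eq:water} is equivalent to $b_1>0>b_3$. Therefore $D$ is a limit of zeroes if and only if $\zeta\in\RR\setminus[0,1]$.
\end{ex}

\begin{ex}\label{ex:exp}
Let the genera of $C^\pm$ be arbitrary, and suppose $h_1\ne h_2$. Let $\Phi^-$ be an RN differential whose only pole is a double pole at $q_1$. Then \eqref{eq:water} holds with $h=h_1$, so there is a limit of zeroes that does not contain $q_1$.

Consider any sequence whose limit of zeroes does not contain $q_1$. Every multi-scale limit of a subsequence has $N_e=0$ at $q_1$, and thus a double pole there. By (B), the scale of $C^-$ is comparable to $|s_1|$. By (K1), the currents $c_1,c_2$ on the edges entering $C^-$ at $q_1,q_2$ are $O(|s_1|)$. Subtracting the equations (K2) at these two nodes gives $c_2\rho_2\to h_1-h_2\ne0$. It follows that
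$$
 |s_2|\le\exp(-\epsilon/|s_1|)\quad\text{for some }\epsilon>0\text{ and all large }k .
$$
On a real-analytic arc of smooth curves ending at $C$, each $|s_j|$ is comparable to a power of the parameter. These limits of zeroes are therefore not attained along any such arc, and in particular not in any algebraic one-parameter family.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AN} O.~Amini and N.~Nicolussi, {\em Moduli of hybrid curves II: Tropical and hybrid Laplacians}, arXiv:2203.12785.

\bibitem{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, {\em Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem{strata} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, {\em Compactification of strata of Abelian differentials}, Duke Math. J. {\bf 167} (2018), 2347--2416.

\bibitem{multi} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, {\em The moduli space of multi-scale differentials}, arXiv:1910.13492.

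\bibitem{Ben1} F.~Benirschke, {\em The boundary of linear subvarieties}, arXiv:2007.02502.

\bibitem{Ben2} F.~Benirschke, {\em The closure of double ramification loci via strata of exact differentials}, arXiv:2012.07703.

\bibitem{Calabi} E.~Calabi, {\em An intrinsic characterization of harmonic one-forms}, in: Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 101--117.

\bibitem{GK} S.~Grushevsky and I.~Krichever, {\em The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces}, Surv. Differ. Geom. {\bf 14} (2009), 111--129.

\bibitem{GKN} S.~Grushevsky, I.~Krichever and C.~Norton, {\em Real-normalized differentials: limits on stable curves}, Russian Math. Surveys {\bf 74} (2019), no.~2, 265--324; arXiv:1703.07806.

\bibitem{HN} X.~Hu and C.~Norton, {\em General variational formulas for Abelian differentials}, arXiv:1706.05366.

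\bibitem{Ich} T.~Ichikawa, {\em General tropical convergence of harmonic amoebas}, arXiv:2601.18180.

\bibitem{Lang} L.~Lang, {\em Harmonic tropical morphisms and approximation}, arXiv:1501.07121.

\bibitem{Sch} A.~Schrijver, {\em Combinatorial optimization: polyhedra and efficiency, Volume A}, Springer, 2003.

\bibitem{Veech} W.~Veech, {\em Moduli spaces of quadratic differentials}, J. Analyse Math. {\bf 55} (1990), 117--171.

\end{thebibliography}
\end{document}
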